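# Directional emission of N-photon bound states by triggered superradiance

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon bound states can carry many-qubit entanglement through a quantum network, but their directional emission has been worked out only for two or three photons. The existing off-resonant mechanism also has a rate of order $g^{2N}$ for $N$ photons and coupling $g$. Here we give a resonant mechanism that works for every $N$. One giant emitter triggers a superradiant burst of $N-1$ others. When their decay rate is matched to the Kerr nonlinearity of the waveguide, the burst has the wave function of the $N$-photon bound state. For a weakly nonlinear Bose–Hubbard waveguide, we prove that directional emission and single-step transfer of an $N$-qubit GHZ state reach infidelity $\varepsilon$ in a time of order $N/\varepsilon^2$, up to logarithms. The proof uses no Markov approximation. With emitters of fixed size the photon cluster is long-lived. With emitters of size proportional to $N$ it is strictly bound, and the time remains polynomial. For two photons we also find an exactly unidirectional solution at any attractive nonlinearity.

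## Introduction

Cascaded quantum networks need nodes that radiate in one direction [1,2]. Their carriers are usually single photons. A nonlinear waveguide offers other carriers, because attractive interactions bind photons into doublons, triplons and larger clusters [3,4]. Emitters tuned outside the single-photon band can decay jointly into such states [5].

Giant emitters, which touch a waveguide at several points, supply directionality through interference [6–8]. Wang et al. [9] combined these ingredients. They derived directional doublon emission by adiabatic elimination, simulated a transfer with 98% efficiency, and found directional triplon emission numerically. They inferred that $N$-photon bound states could likewise carry $N$-qubit GHZ states. Related work uses an incoming photon to trigger doublon emission [10], converts photons into doublons and then triplons by scattering [11], or prepares few-photon solitons at rest [12].

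The mechanism of Ref. [9] slows down quickly with $N$. Its emission rate is of order $g^{2N}$, while the intermediate states that limit its fidelity have weight of order $g^2$. By this power counting, an error $\varepsilon$ costs a time of order $\varepsilon^{-N}$. In addition, at fixed nonlinearity $U$ and hopping $J$, a large cluster hops at a rate of about $NJ(J/|U|)^{N-1}/(N-1)!$ [3,4]. Scaling up therefore requires both a new emission process and a weaker nonlinearity.

In this work, we establish directional bound-state emission and GHZ transfer for every $N$, with a time proportional to $\varepsilon^{-2}$ up to logarithms. The additional hardware is a cross-Kerr shift between one emitter and the rest of its node. We build on McGuire's bound state [13,14] and on the known photonic output of Dicke decay [15,16]. Bound states of the same form appear in photon scattering from chiral emitters [17,18]. Our contribution is a triggered burst that populates the bound state with probability approaching one, together with error bounds uniform in $N$.

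## Results and Discussion

### Model

We use the waveguide of Ref. [9], with $\hbar=J=1$ and $U<0$:

$$
H_{\rm w}=\sum_{x\in\mathbb Z}\Big[\frac U2a_x^\dagger a_x^\dagger a_xa_x-(a_x^\dagger a_{x+1}+{\rm H.c.})\Big].\tag{1}
$$

A node contains $N\ge2$ two-level giant emitters: a trigger T and $N-1$ burst emitters. Each couples to sites $0$ and $d\ge2$ with relative phase $\pi/2$. We choose the carrier so that $d$ is a quarter wavelength:

$$
k=\frac{\pi}{2d},\qquad \omega=-2\cos k,\qquad v=2\sin k .
$$

In the frame rotating at $\omega$, the Hamiltonian is

$$
\begin{aligned}
H&=H_{\rm w}-\omega\sum_xa_x^\dagger a_x+\chi\hat p+V,\qquad
\hat p=\sigma_{\rm T}^+\sigma_{\rm T}^-\sum_{j=1}^{N-1}\sigma_j^-\sigma_j^+,\\
V&=\big[g_{\rm T}(t)\sigma_{\rm T}^-+gS^-\big](a_0^\dagger+ia_d^\dagger)+{\rm H.c.},
\end{aligned}\tag{2}
$$

where $S^-=\sum_{j=1}^{N-1}\sigma_j^-$. While the trigger is excited, the cross-Kerr term moves the burst emitters to frequency $\omega-\chi$, below the band. Once the trigger decays, they are resonant.

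The coupling to mode $q$ is proportional to $1+ie^{-iqd}$, which vanishes at $q=-k$. A single burst emitter thus radiates to the right, with golden-rule rate $\Gamma=4g^2/v$.

### Superradiant emission of bound states

Define

$$
\kappa=\frac{|U|}{4\cos k},\qquad \alpha=N\kappa,\qquad
W(x_1,\dots,x_N)=\exp\Big(-\kappa\sum_{i<j}|x_i-x_j|\Big).\tag{3}
$$

This is McGuire's relative wave function. Its width is of order $1/\alpha$, and removing one photon costs an energy of order $\alpha^2$.

Order the photons from right to left, and let $y_m$ be the gap behind the $m$th photon. That gap separates $m(N-m)$ pairs, so

$$
W^2=\prod_{m=1}^{N-1}e^{-\rho_my_m},\qquad \rho_m=2\kappa\,m(N-m).\tag{4}
$$

Now let the trigger emit the first photon. When $m$ photons have left, the burst emitters decay at the Dicke rate $\Gamma m(N-m)$. The resulting gaps are exponentially distributed, as in Eq. (4). All $N-1$ rates agree under the single condition

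$$
\Gamma=2\kappa v=|U|\tan k,\qquad\text{that is,}\qquad g^2=\kappa v^2/2 .\tag{5}
$$

The quarter-wave spacing cancels the collective Lamb shift, so the phases agree too. The trigger controls the remaining coordinate, the position of the cluster. Neither Eq. (5) nor the coupling phase depends on $N$.

To make this precise, fix an accuracy $0<\eta\le1/4$. Set $h_N=\sum_{m=1}^{N-1}1/m$ and $L=\eta^{-1}\ln(1/\eta)+h_N$, and assume

$$
0<\kappa\le\frac{\eta^2}{d^3N^2L},\qquad \chi\ge\frac{dL}{\eta}.\tag{6}
$$

The trigger coupling and pulse envelope are

$$
g_{\rm T}^2(t)=\frac{v\gamma}4(1+\tanh\gamma t),\qquad
F(t)=\sqrt{\frac\gamma2}\,{\rm sech}\,\gamma t,\qquad \gamma=\eta\alpha v.\tag{7}
$$

The mean burst duration is $\tau=h_N/(\alpha v)$. The couplings are on from $-t_0$ to $t_1$, where $t_0=\gamma^{-1}\ln(1/\eta)$ and $t_1=2t_0+4\tau$. With $X=\sum_jx_j$, the target wave packet is

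$$
\Phi_t(x)=A_N\,e^{ik(X-Nd)}F\Big(t-\frac\tau2-\frac X{Nv}\Big)W(x),\qquad
A_N^2=\frac{(2\kappa)^{N-1}(N-1)!}{Nv}.\tag{8}
$$

Throughout, $C$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $N$, $d$ or $\eta$. Theorems 1–3 assume Eqs. (5)–(7) and are proved in Methods.

**Theorem 1 (emission).** *Under the full Hamiltonian (2), the state $|e\rangle^{\otimes N}|{\rm vac}\rangle$ at time $-t_0$ evolves to within $C\eta$ in norm of $|g\rangle^{\otimes N}|\Phi_{t_1}\rangle$ at time $t_1$. The probability of then finding any photon at $x\le0$ is at most $C\eta^2$. At the largest allowed $\kappa$, the duration $T=t_0+t_1$ satisfies*

$$
T\le 2d^4NL^2/\eta^2 .\tag{9}
$$

For $d=2$, infidelity $\varepsilon$ is therefore reached in a time

$$
T=O\big(N\varepsilon^{-2}\ln^2(1/\varepsilon)+N\varepsilon^{-1}\ln^2N\big).
$$

The Bose–Hubbard chain is not integrable, so we must also show that it holds this cluster together. Let $\Lambda_N=\sinh(N\kappa)/\sinh\kappa$ and $E_q=-2\Lambda_N\cos q$.

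**Theorem 2 (binding).** *For every $d\ge2$,*

$$
\big\|e^{-i(H_{\rm w}-E_k)t'}\Phi_t-\Phi_{t+t'}\big\|\le C\eta\,\alpha^2|t'|.\tag{10}
$$

*Moreover, let $\mathcal B$ project onto the true $N$-photon bound states of $H_{\rm w}$, meaning the eigenstates below the continuum at each total momentum. There is an absolute constant $C_0$ such that $d\ge C_0N$ implies $\|(1-\mathcal B)\Phi_t\|\le C\eta$.*

For $d=2$, the cluster survives for at least of order $1/\eta$ inverse binding energies. For $d=\lceil C_0N\rceil$, it is permanently bound with probability $1-O(\eta^2)$. The emission time is then at most of order $N^5/\varepsilon^2$, up to logarithms.

### Exactly unidirectional doublons

For $N=2$, the mechanism has an exact form at any $U<0$. Consider an ideal blockade, $\chi\to\infty$, and work in the frame of Eq. (1). Let $E_{ee}$ be the energy of the doubly excited node, and $\Delta$ its energy after the trigger has decayed.

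For a doublon momentum $0<K<\pi$, define $\lambda\in(0,1)$ and $z_{1,2}$ by

$$
2\cos(K/2)(\lambda-\lambda^{-1})=U,\qquad z_1=\lambda e^{iK/2},\qquad z_2=\lambda^{-1}e^{iK/2}.
$$

The doublon energy is $E=-\sqrt{U^2+16\cos^2(K/2)}$. Give $K$ a small negative imaginary part and continue these quantities analytically. Couple the emitters to adjacent sites through

$$
V=g_{\rm T}\sigma_{\rm T}^-(z_1a_0^\dagger-a_1^\dagger)+g\sigma_1^-(z_2a_0^\dagger-a_1^\dagger)+{\rm H.c.},
$$

with the real parameters

$$
g^2=1-|z_2|^{-2},\quad \Delta=-2\,{\rm Re}\,z_2^{-1},\quad
g_{\rm T}^2=-\frac{{\rm Im}\,E}{{\rm Im}\,z_1},\quad E_{ee}=E+g_{\rm T}^2z_1 .\tag{11}
$$

The Schrödinger equation then has an exact outgoing (Gamow) solution of energy $E$. Its zero-, one- and two-photon amplitudes are

$$
\psi_0=1,\qquad \psi_1(x)=g_{\rm T}z_1^x,\qquad
\psi_2(x,y)=\frac{gg_{\rm T}}{\sqrt2}e^{iK(x+y)/2}\lambda^{|x-y|}\tag{12}
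$$

for $x,y\ge1$, and zero elsewhere. The field vanishes identically on the left, so the chiral factor is exactly one at finite coupling. The two-photon field on the right is a pure doublon, even where its energy overlaps the scattering continuum. The decay rate is $2g_{\rm T}^2\,{\rm Im}\,z_1$.

### Single-step transfer of GHZ states

Return to Eq. (2), and call this node A. Place node B at sites $D$ and $D+d$. We use time-reversed absorption [1].

Let $\Theta$ combine complex conjugation, the reflection $x\to D+d-x$, and exchange of the nodes. It maps $a_0^\dagger+ia_d^\dagger$ to $-i(a_D^\dagger+ia_{D+d}^\dagger)$. Thus B has the same layout as A, up to an overall phase.

Run the emission protocol at A with B decoupled. Keep all couplings off from $t_1$ until $t_{\rm m}=\tau/2+(D+d)/(2v)$. Afterwards apply $H(t)=\Theta H(2t_{\rm m}-t)\Theta^{-1}$ until time $2t_{\rm m}+t_0$.

**Theorem 3 (transfer).** *Let $8L/\alpha\le D\le v/\alpha^2$, with B initially in its ground state and the waveguide empty. For all normalized $(c_g,c_e)$, the protocol performs*

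$$
c_g|g\rangle_{\rm A}^{\otimes N}+c_e|e\rangle_{\rm A}^{\otimes N}\ \longrightarrow\
c_g|g\rangle_{\rm B}^{\otimes N}+e^{i\varphi}c_e|e\rangle_{\rm B}^{\otimes N}
$$

*with error at most $C\eta$ in norm, in a time at most $3D/(2v)$. The phase is $\varphi=kN(D-d)-2(E_k-N\omega)(t_{\rm m}-t_1)$.*

Every distance $D\ge8d^3NL^2/\eta^2$ is covered by choosing $\alpha=8L/D$. At the shortest such distance, the whole transfer has the time scaling of Eq. (9).

### Feasible implementation

Chiral giant emitters with modulated couplings exist in circuit QED [8], and a cascaded chain of four superconducting qubits has been reported [19]. For $d=2$, the matching condition is simply $\Gamma=|U|$, or $g^2=|U|J/(2\sqrt2)$. The waveguide should consist of weakly anharmonic resonators, with a bandwidth well below $\chi$.

Two estimates indicate the tolerances. In the continuum, relative wave functions with parameters $\kappa$ and $r\kappa$ have fidelity $[4r/(1+r)^2]^{N-1}$, by Eq. (4). This suggests matching $\Gamma$ to a relative accuracy of order $\sqrt{\varepsilon/N}$. If every excitation is lost at rate $\gamma_{\rm loss}$, all $N$ survive with probability $e^{-N\gamma_{\rm loss}T}$.

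The conditions (6) are sufficient but have not been optimized. The theorems establish scaling, and we do not claim a fidelity for a particular device.

## Conclusions

A triggered Dicke burst and an $N$-photon bound state have the same distribution of photon spacings. Matching one decay rate therefore turns a node of giant emitters into a directional source and absorber of these states. This realizes the $N$-photon flying qubit anticipated in Ref. [9], with a proven error and polynomial duration. It remains open whether the nonlinearity can exceed $J/N^2$ substantially, and whether $\chi$ can be kept independent of the accuracy.

## Methods

We write $s=\sin k$ and use $2/d\le v\le\pi/d$. Equations (6) and (7) give

$$
\alpha N\le\frac{\eta^2}{d^3L},\qquad \alpha T\le\frac{4L}v\le2dL.\tag{13}
$$

The second inequality yields Eq. (9). To prove Theorem 1, we construct a trial state $\Psi(t)$. By Duhamel's formula, its distance from the exact state grows by at most $\int\|(H-i\partial_t)\Psi\|\,dt$.

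### Trial state

The dynamics is symmetric in the burst emitters, and the states with $\hat p=0$ form a ladder. Level $0$ is the fully excited node. Level $n\ge1$ has the trigger in its ground state, $N-n$ burst excitations, and $n$ photons with symmetric wave function $\psi_n\in\ell^2(\mathbb Z^n)$. Within the ladder,

$$
(H\Psi)_n=(H_{\rm w}-n\omega)\psi_n+\frac{g_{n-1}}{\sqrt n}\sum_{j=1}^nb(x_j)\psi_{n-1}(x\setminus x_j)+g_n\sqrt{n+1}\sum_yb^*(y)\psi_{n+1}(x,y).\tag{14}
$$

Here $b=\delta_0+i\delta_d$, $g_0=g_{\rm T}$, and $g_n=g\sqrt{n(N-n)}$ for $n\ge1$.

Define $f(x)=0$ for $x\le0$, $f(x)=\sin kx$ for $0\le x\le d$, and $f(x)=e^{ik(x-d)}$ for $x\ge d$. Substitution gives

$$
-f(x+1)-f(x-1)-\omega f(x)=-s\,b(x),\qquad \sum_xb^*(x)f(x)=-i.\tag{15}
$$

On $\mathbb R^N$, let $w(x)=F(t-\max_jx_j/v)W(x)$. Since $|(\ln F)'|\le\gamma$, the function $\ln w$ is $2\alpha$-Lipschitz in each coordinate. The trial state is

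$$
\psi_0=c=\sqrt{\frac{1-\tanh\gamma t}2},\qquad
\psi_n=A_n\,w(x_1,\dots,x_n,0,\dots,0)\prod_{j=1}^nf(x_j),\tag{16}
$$

with $A_n^2=\rho_1\cdots\rho_{n-1}/(v\,n!)$. These choices satisfy

$$
g_{\rm T}c=sA_1F,\qquad 2c\dot c=-F^2,\qquad g_nA_n=s\sqrt{n+1}\,A_{n+1}\quad(1\le n<N).\tag{17}
$$

Let $\bar\psi_n=A_nw$ when all $x_j\ge0$, and zero otherwise. Then $|\psi_n|\le\bar\psi_n$.

### Residual of the Schrödinger equation

For a photon configuration, let $P$ count the pairs on the same site, and let $Z$ count the photons in $[0,d]$. Let $M$ be the occupation of the rightmost occupied site if it is at least two, and zero otherwise. We show that $R_n=(H\Psi)_n-i\dot\psi_n$ obeys

$$
|R_0|\le C\alpha d|\dot c|,\qquad |R_n|\le C\big(N\alpha^2+\alpha Z+\eta\alpha M\big)\bar\psi_n\quad(n\ge1).\tag{18}
$$

The first bound follows from $(H\Psi)_0=-ig_{\rm T}A_1F[1+O(\alpha d)]$ and $g_{\rm T}A_1F=-\dot c$.

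For $n\ge1$, write $w(x\pm e_j)/w(x)=1+\delta_j^\pm$, where $e_j$ is the $j$th unit vector and $\delta_j^\pm=O(\alpha)$. By Eq. (15), the first term of Eq. (14) is

$$
UP\psi_n-A_nw\sum_j\big[s\,b(x_j)+f(x_j+1)\delta_j^++f(x_j-1)\delta_j^-\big]\prod_{i\ne j}f(x_i).\tag{19}
$$

By Eq. (17), the second term of Eq. (14) is $sA_n\sum_jb(x_j)\,w|_{x_j=0}\prod_{i\ne j}f(x_i)$. It cancels the $b$ terms of Eq. (19), leaving $O(s\alpha d)\bar\psi_n=O(\alpha)\bar\psi_n$ for each photon at site $d$. The third term is

$$
-iv\kappa\,n(N-n)\psi_n\,[1+O(\alpha d)].\tag{20}
$$

Its error is $O(N\alpha^2)\bar\psi_n$, because $vd\le\pi$.

If some $x_j<0$, every term vanishes. If some $x_j=0$, only the $\delta_j^+$ term can survive, and Eq. (18) holds.

Now take all $x_j\ge1$. In Eq. (19) we may replace $f(x_j\pm1)$ by $e^{\pm ik}f(x_j)$, at a cost $O(\alpha Z)\bar\psi_n$. Let $\mu_j=\sum_{i=1}^N{\rm sgn}(x_j-x_i)$, where the sum includes the $N-n$ zero coordinates. Let $\nu_j$ count the other photons at $x_j$. Put $\beta=\dot w/w$, so that $|\beta|\le\gamma$. If the rightmost photon is unique, then $|(\ln F)''|\le\gamma^2$ gives

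$$
\delta_j^\pm=\mp\kappa\mu_j-\kappa\nu_j\mp\frac\beta v\,\mathbf 1[j\text{ is rightmost}]+O(\alpha^2).
$$

Since $\sum_{j\le n}\mu_j=n(N-n)$ and $\sum_j\nu_j=2P$,

$$
-\sum_j\big(e^{ik}\delta_j^++e^{-ik}\delta_j^-\big)=iv\kappa\,n(N-n)+4\kappa P\cos k+i\beta+O(N\alpha^2).
$$

A tie at the front changes this expression by $O(M\gamma/v)=O(\eta\alpha M)$. The three leading terms cancel Eq. (20), the interaction $UP\psi_n$, and $-i\dot\psi_n$, respectively. This proves Eq. (18).

### Norm estimates

Consider a classical cascade on the levels $0,\dots,N$. It leaves level $0$ at a time $t_*$ with density $F^2$. It then waits in each level $m<N$ for an independent exponential time of rate $v\rho_m$. Let $Q_n(t)$ be the probability of level $n$, and $I_n(t)$ the density of the time at which that level is left. Then

$$
I_0=F^2,\qquad I_n=v\rho_nQ_n\ \ (1\le n<N),\qquad \int I_n\,dt=1,\qquad I_n\le\gamma/2.
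$$

Across a unit cube, $w^2$ varies by a factor of at most $e^{4\alpha N}\le C$. Lattice sums are therefore bounded by $C$ times the corresponding integrals. Ordering the coordinates and using Eq. (4), with $\rho_N=0$, gives

$$
\|\bar\psi_n\|^2\le\frac Cv\,\rho_1\cdots\rho_{n-1}\int_{\mathbb R_+^n}e^{-\sum_m\rho_my_m}F^2\Big(t-\sum_m\frac{y_m}v\Big)d^ny=CQ_n(t).\tag{21}
$$

*Photons inside the emitter.* Fixing one coordinate in $[0,d]$ reduces $\bar\psi_n$ to $(A_n/A_{n-1})\bar\psi_{n-1}$, up to a bounded factor. Since $nA_n^2/A_{n-1}^2=\rho_{n-1}$,

$$
\sum_xZ\bar\psi_n^2\le Cd\rho_{n-1}Q_{n-1}\le Cd^2I_{n-1}.
$$

The final bound also holds for $n=1$, directly from Eq. (16). In the same way,

$$
\sum_xZ(Z-1)\bar\psi_n^2\le Cd\rho_{n-1}\sum_xZ\bar\psi_{n-1}^2 .
$$

As $d\rho_{n-1}\le1$, we obtain $\sum_n\|Z\bar\psi_n\|^2\le Cd^2\sum_{n<N}I_n$.

*Ties at the front.* Let $\pi_m$ be the weight in $\bar\psi_n^2$ of configurations with exactly $m\ge2$ rightmost photons, and define $\pi_1$ likewise. Leave one of the $m$ photons in place and advance the others by $r\ge1$ sites. The new configuration determines the old one, the choice of photon, and $r$. Hence

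$$
\pi_{m-1}\ge m\pi_m\sum_{r\ge1}e^{-4\alpha(m-1)r}.
$$

Thus $\pi_m\le5\alpha\pi_{m-1}$, and $\|M\bar\psi_n\|^2\le C\alpha\|\bar\psi_n\|^2$.

We insert these bounds in Eq. (18) and apply the Cauchy–Schwarz inequality in time:

$$
\int_{-t_0}^{t_1}\|R\|\,dt\le C\big(\alpha d+N\alpha^2T+\alpha d\sqrt{NT}+\eta\alpha^{3/2}T\big)\le C\eta.\tag{22}
$$

The last step uses Eq. (13), which gives $N\alpha^2T\le2\eta^2/d^2$ and $\alpha^{3/2}T\le2\sqrt{\eta^2L/(dN)}\le2$.

### Finite blockade

The vector $H\Psi$ also has a component $u$ outside the ladder. It comes from a burst emitter decaying in level $0$, or from the trigger absorbing a photon in a level $n\ge2$. By the estimates above,

$$
\|u\|^2\le C\Big(g^2N+g_{\rm T}^2\sum_{n\ge2}\rho_{n-1}Q_{n-1}\Big)\le C(\alpha+N\gamma^2)\le C\alpha .
$$

The logarithmic time derivatives of $c$, $g_{\rm T}$ and $w$ are bounded by $\gamma$, so $\|\dot u\|\le C\gamma\sqrt\alpha$.

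A state with $\hat p=p\ge1$ contains exactly $p$ photons. On this sector,

$$
H-V\ge p(\chi-4-|U|N/2)\ge\chi p/2,
$$

and $V$ has norm at most $C(g\sqrt N+g_{\rm T})p\le C\sqrt\alpha\,p$. Add the correction $\xi=-(H-V)^{-1}u$ to the trial state. The full residual becomes $R+V\xi-i\dot\xi$, where

$$
\|\xi\|\le C\sqrt\alpha/\chi,\qquad \|V\xi\|+\|\dot\xi\|\le C\alpha/\chi .
$$

The additional error is at most $C(\sqrt\alpha+\alpha T)/\chi\le C\eta$.

### Initial and final states

At $-t_0$ we have $\sum_{n\ge1}Q_n=1-c^2\le\eta^2$. The trial state is thus within $C\eta$ of the initial state.

Let $\theta$ be the total waiting time after $t_*$. Its mean is $\sum_m1/(v\rho_m)=\tau$. Since $\rho_m\ge\alpha$ and $(1-z)^{-1}\le e^{2z}$ on $[0,1/2]$, we have $\langle e^{\alpha v\theta/2}\rangle\le e^{\alpha v\tau}$. Markov's inequality gives ${\rm Prob}(\theta>2\tau+t_0)\le\eta^2$. Also ${\rm Prob}(t_*>t_0)\le\eta^2$ and $(d+1)/v\le2\tau$. Therefore

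$$
{\rm Prob}\big[t_*+\theta>t_1-(d+1)/v\big]\le2\eta^2 .
$$

By the integral comparison in Eq. (21), this probability controls the weight of the levels $n<N$ at $t_1$. It also controls the weight of $A_N^2w^2$ on configurations in $\mathbb Z^N$ with some $x_j\le d$. Hence $\Psi(t_1)$ is within $C\eta$ of $\Phi'=A_Ne^{ik(X-Nd)}w$.

The arguments of $F$ in $\Phi'$ and $\Phi_{t_1}$ differ by $\vartheta$, where

$$
v\vartheta=\max_jx_j-\frac XN-\frac{v\tau}2=\sum_{m=1}^{N-1}\Big(1-\frac mN\Big)\Big(y_m-\frac1{\rho_m}\Big).
$$

Under the distribution (4), this quantity has mean zero and variance $\sum_m(2\alpha m)^{-2}\le\alpha^{-2}$. It changes by $O(1)$ across a unit cube. We use $|F(z+\vartheta)-F(z)|\le\gamma|\vartheta|[F(z+\vartheta)+F(z)]$ and integrate over the position of the cluster:

$$
\|\Phi'-\Phi_{t_1}\|^2\le C(\gamma/v)^2(\alpha^{-2}+1)\le C\eta^2 .
$$

The trial state (16) has no photon at $x\le0$. Together with Eq. (22) and the blockade estimate, this proves Theorem 1. ∎

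### Propagation and binding

Consider a site holding $m$ photons, with $n_{\rm l}$ photons to its left and $n_{\rm r}$ to its right. It contributes $me^{-\kappa(m-1)}e^{\mp\kappa(n_{\rm l}-n_{\rm r})}$ to $\sum_jW(x\pm e_j)/W(x)$. Its ranks contribute $e^{\mp\kappa(n_{\rm l}-n_{\rm r})}\sinh(m\kappa)/\sinh\kappa$ to $\Lambda_N=\sum_{j=1}^Ne^{\mp\kappa(2j-N-1)}$. The second contribution exceeds the first by $\kappa m(m-1)[1+O(\alpha)]$. Summing over sites,

$$
\sum_jW(x\pm e_j)=\big[\Lambda_N-2\kappa P+O(\kappa\alpha P)\big]W(x).\tag{23}
$$

Under either weight $W^2$ or $|\Phi_t|^2$, the logarithm of the weight changes by $O(\alpha)$ when one photon hops. Conditioned on the other photons, a photon thus occupies any given site with probability at most $C\alpha$. One specified pair coincides with probability at most $C\alpha$, and two distinct pairs with probability at most $C\alpha^2$. Hence

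$$
\kappa\alpha\langle P^2\rangle^{1/2}\le C\alpha^2(\sqrt\alpha+N\alpha)\le C\eta\alpha^2.\tag{24}
$$

*Propagation.* Write $\Phi_t=G(X)W$ and $\beta=\dot G/G$. Since $\gamma/(Nv)=\eta\kappa$,

$$
G(X+1)+G(X-1)=\big[2\cos k-i\beta/N+O(\eta^2\kappa^2)\big]G(X).
$$

With Eq. (23) and $\Lambda_N=N[1+O(\alpha^2)]$, this gives

$$
|(H_{\rm w}-E_k-i\partial_t)\Phi_t|\le C(\kappa\alpha P+\gamma\alpha^2+N\eta^2\kappa^2)|\Phi_t|.
$$

The integral comparison gives $\|\Phi_t\|\le C$. Equation (24) and Duhamel's formula now prove Eq. (10).

*Momentum decomposition.* We have $\|GW\|^2=\sum_X|G(X)|^2\Omega_X$, where $\Omega_X$ is the sum of $W^2$ at fixed $X$. The sequence $\Omega_X$ has period $N$. Moving one photon shows that its values agree within a factor $e^{2\alpha N}$. The envelope $|G|$ changes by a fraction $O(\eta\kappa)$ per step in $X$. By Parseval's identity, discarding the Fourier components $e^{iqX}$ with $|q-k|>\kappa$ changes $\Phi_t$ by at most $C\eta$.

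The remaining components $\phi_q=e^{iqX}W$ have distinct total momenta $Nq$. In the norm at fixed total momentum, Eqs. (23) and (24) give

$$
\|(H_{\rm w}-E_q)\phi_q\|\le C\eta\alpha^2\|\phi_q\|.
$$

By the spectral theorem, it suffices to show that the continuum at momentum $Nq$ lies above $E_q+\alpha^2/4$ when $d\ge C_0N$.

*Continuum threshold.* Write the photon momenta as $q+p_j$, with $p_j\in(-\pi,\pi]$ and $\sum_jp_j\in2\pi\mathbb Z$. Note that $|q|\le2k$. With $\mathcal K=\sum_j(1-\cos p_j)$,

$$
H_{\rm w}+2N\cos q=2\mathcal K\cos q+2\sin q\sum_j\sin p_j+UP .
$$

Let $\Pi$ project onto $\sum_jp_j=0$. There, $|\sum_j\sin p_j|\le\sum_j|p_j|^3/6\le3\mathcal K$.

On the complement, $\sum_jp_j^2\ge4\pi^2/N$. Hence $\mathcal K\ge8/N$ and $|\sum_j\sin p_j|\le\sqrt{2N\mathcal K}\le N\mathcal K/2$. For large $C_0$, the kinetic terms on the complement are therefore at least $8/N$.

Since $P\ge0$,

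$$
P\le(1+k)\Pi P\Pi+(1+k^{-1})\Pi^\perp P\Pi^\perp .
$$

After multiplication by $|U|$, the last term has norm at most $Cd\kappa N^2\le C/d^2\le8/N$. Consequently,

$$
H_{\rm w}+2N\cos q\ge\Pi\tilde H\Pi,\qquad \tilde H=2(1-Ck)\mathcal K+(1+k)UP,\tag{25}
$$

where $\tilde H$ acts at zero total momentum.

The lattice Hunziker–van Winter–Zhislin theorem [20] applies to short-range pair potentials. It states that the essential spectrum at fixed total momentum is the union of the spectra obtained by removing the interaction between two complementary clusters. The threshold of $\tilde H$ is thus at least $\min_{0<m<N}(\mathcal E_m+\mathcal E_{N-m})$, where $\mathcal E_m$ is the bottom of its $m$-particle spectrum.

The off-diagonal elements of $\tilde H$ in position space are nonpositive. Hence $\mathcal E_m\ge\inf_x(\tilde HW')/W'$ for any positive function $W'$. Take the $m$-particle function (3) with $\kappa'=\kappa[1+C'(k+\alpha)]$. For a large enough absolute constant $C'$, Eq. (23) makes the coefficient of $P$ in this ratio nonnegative. Thus

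$$
\mathcal E_m\ge-2\Big(\frac{\sinh m\kappa'}{\sinh\kappa'}-m\Big)=-\frac{\kappa^2}3(m^3-m)[1+O(k+\alpha)].
$$

Similarly, $E_q+2N\cos q=-\frac{\kappa^2}3(N^3-N)[1+O(k+\alpha)]$. By Eq. (25) and the min–max principle, the continuum lies above $E_q$ by at least

$$
\kappa^2N(N-1)-C\kappa^2N^3(k+\alpha)\ge\alpha^2/4 .
$$

The last inequality holds for large $C_0$, because $Nk\le\pi/(2C_0)$ and $N\alpha\le d^{-3}$. This proves Theorem 2. ∎

### State transfer

Since $2vt_1\le8L/\alpha$, the conditions on $D$ give $0\le t_{\rm m}-t_1\le\alpha^{-2}$. Let $\psi(t)$ be the exact state that starts with A fully excited. By Theorem 1 and Eq. (10), $\psi(t_{\rm m})$ is within $C\eta$ of $e^{-i(E_k-N\omega)(t_{\rm m}-t_1)}\Phi_{t_{\rm m}}$.

Because $F$ is even, $\Theta\Phi_{t_{\rm m}}=e^{ikN(d-D)}\Phi_{t_{\rm m}}$. It follows that

$$
\|\psi(t_{\rm m})-e^{i\varphi}\Theta\psi(t_{\rm m})\|\le C\eta .
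$$

During the second half of the protocol, $\Theta\psi(2t_{\rm m}-t)$ is an exact solution. It ends with B fully excited and everything else empty. The zero-excitation state is stationary, so linearity gives the stated map. The duration is $2(t_{\rm m}+t_0)\le D/v+t_1\le3D/(2v)$. This proves Theorem 3. ∎

### Exact two-photon solution

Put $\epsilon(z)=-z-z^{-1}$, $b_z=z\delta_0-\delta_1$, and $f_z(x)=z^x\mathbf 1[x\ge1]$. Then

$$
[H_{\rm w}-\epsilon(z)]f_z=-b_z,\qquad E=\epsilon(z_1)+\epsilon(z_2),\qquad U=z_1-z_1^{-1}-z_2+z_2^{-1}.
$$

The last two relations make $z_1^{\max(x,y)}z_2^{\min(x,y)}$ a solution on the full lattice. Restricting it to $x,y\ge1$ leaves only boundary terms:

$$
(H_{\rm w}-E)\psi_2=-\frac g{\sqrt2}\big[b_{z_2}(x)\psi_1(y)+b_{z_2}(y)\psi_1(x)\big].
$$

These cancel the emission term of the burst emitter. In the one-photon equation, the trigger's emission term cancels $-g_{\rm T}b_{z_1}$. What remains of the one- and zero-photon equations is

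$$
\big[\Delta-\epsilon(z_2)-g^2z_2\big]\psi_1=0,\qquad E_{ee}-E-g_{\rm T}^2z_1=0 .
$$

Both hold by Eq. (11). For real $K\in(0,\pi)$ we have $|z_2|>1$, ${\rm Im}\,z_1>0$ and $dE/dK>0$. Hence $g^2$ and $g_{\rm T}^2$ are positive for small negative ${\rm Im}\,K$. ∎
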